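\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{nota}[lemma]{Notation}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Open problem}
\newtheorem{words}[lemma]{Letters and words}
\newtheorem{strips}[lemma]{Border strips}
\newtheorem{initial}[lemma]{Initial forms}

\newcommand{\la}{\lambda}
\newcommand{\nb}{{\overline\nu}}
\newcommand{\g}{{\sf g}}
\newcommand{\rr}{{\sf r}}
\newcommand{\vv}{{\sf v}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L_{\nb}}
\newcommand{\kt}{\widetilde k_{\nb}}
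\newcommand{\ini}{\operatorname{in}}
\newcommand{\wid}{\operatorname{wd}}

\title{\bf A product formula for the diagrammatic\\ approach to Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vallejo proved that, for a partition $\nb$ of $d$, the Kronecker coefficient
$\g(\la,\la,(n-d,\nb))$ is a polynomial in $2^d-1$ numbers that count removable
border strips of $\la$. In this paper we obtain this polynomial from a product
formula, and we extend both to all coefficients $\g(\la,\mu,(n-d,\nb))$.
We then show that $2\exp(\pi\sqrt{4d/3})$ linear combinations of the variables
suffice for each $\nb$, that $\exp(\pi\sqrt{5d/3})$ suffice for all $\nb$ at once,
and that both exponents are best possible. As an application we settle Vallejo's
conjecture on the coefficients of the polynomials attached to staircase partitions:
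their signs alternate, but they need not be integers. We also find, for every $\nb$,
the exact point from which these polynomials give the Kronecker coefficients.
\end{abstract}

\section{Introduction}

The irreducible characters $\chi^\la$ of the symmetric group ${\sf S}_n$ are indexed
by the partitions of $n$, and their products are described by the Kronecker
coefficients
\[
\g(\la,\mu,\nu)=\langle\chi^\la\otimes\chi^\mu,\chi^\nu\rangle .
\]
Write $\nu=(n-d,\nb)$, where $\nb=(\nu_2,\nu_3,\dots)$ is a partition of $d$.
The classical method of Robinson and Taulbee~\cite{rt} and Littlewood~\cite{lit}
computes $\g(\la,\mu,\nu)$ from the ways of removing at most $d$ squares from $\la$
and from $\mu$ so that the same partition is left.

For $\la=\mu$, Vallejo~\cite[Theorems 7.2 and 7.4]{val} deduced from this method that
there is a polynomial $\kt$, independent of $\la$ and $n$, such that
\begin{equation}\label{eq:vallejo}
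\g(\la,\la,(n-d,\nb))=\kt(\rr_\la(B)).
\end{equation}
Here $B$ runs over the $2^d-1$ shapes of border strips with at most $d$ squares, and
$\rr_\la(B)$ is the number of ways to remove a strip of shape $B$ from $\la$.
His construction is recursive. He asked whether there is an analogue for
$\la\ne\mu$ \cite[Open problems 9.4]{val}. The closest results we know for such pairs
are his signed formula and stability theorem \cite[Theorems 9.3 and 10.2]{val} and the
reduction lemma of Pak and Panova~\cite{pp1,pp2}. The last two allow one to shorten
long straight stretches of the common boundary of $\la$ and $\mu$.

In this paper we improve \eqref{eq:vallejo} in two directions. First we remove the
hypothesis $\la=\mu$. We encode the two boundaries by a single word, write
$\rr_{\la,\mu}(u)$ for the number of occurrences of a word $u$ in it, and prove
(Theorem~\ref{thm:product}) that
\[
\sum_\alpha s_{\la/\alpha}\otimes s_{\mu/\alpha}\,q^{|\la/\alpha|}
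=\prod_u W(u)^{\rr_{\la,\mu}(u)},
\]
where the $W(u)$ are explicit series that do not depend on $\la$ or $\mu$.
The Kronecker coefficient is a fixed linear function of the left side, and only words
of length at most $d+1$ affect it. This gives a polynomial formula for every
$\g(\la,\mu,(n-d,\nb))$ (Theorem~\ref{thm:pairs}) and a closed formula for $\kt$
(Corollary~\ref{cor:square}).

Second, we find how many variables are needed. The numbers $\rr_\la(B)$ turn out to be
algebraically independent. Nevertheless $\kt$ is a polynomial in at most
$2\exp(\pi\sqrt{4d/3})$ linear combinations of them, and one list of at most
$\exp(\pi\sqrt{5d/3})$ combinations serves for all $\nb\vdash d$. Neither constant in
the exponent can be lowered, even if polynomials are replaced by arbitrary functions
(Theorem~\ref{thm:variables}). Pairs $\la\ne\mu$ cost one more variable
(Corollary~\ref{cor:onemore}).

Our application concerns the staircase $\rho_k=(k,k-1,\dots,1)$, of size $n_k$.
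By \cite[Theorem 8.10]{val} there is a polynomial $P_\nb$ of degree $d$ with
\begin{equation}\label{eq:stair}
\g(\rho_k,\rho_k,(n_k-d,\nb))=P_\nb(k)
\end{equation}
whenever $k\ge d-1$ and the left side is defined. The positivity of the left side is
the Saxl conjecture~\cite{ppv}, which has recently been proved~\cite{oai,slo}; we do
not use that result. Vallejo conjectured that the coefficients of $P_\nb$ are nonzero
integers with alternating signs \cite[Conjecture 8.18]{val}. We prove that they are
nonzero and alternate, apart from the constant term of $P_{(2)}=x^2-2x$
(Theorem~\ref{thm:signs}). Integrality fails for $d=6$, the first size beyond his
table (Corollary~\ref{cor:top}). We also show that \eqref{eq:stair} holds from
$k=\lfloor(d-1)/2\rfloor$ on, and never at the preceding integer
(Theorem~\ref{thm:threshold}).

Here is the plan. Section~\ref{sec:sym} recalls the classical method and
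Section~\ref{sec:words} introduces boundary words. The product formula is proved in
Section~\ref{sec:series} and applied to Kronecker coefficients in
Section~\ref{sec:kron}. Section~\ref{sec:inter} prepares the lower bounds of
Section~\ref{sec:number}, where the variables are counted. Staircases are treated in
Section~\ref{sec:stair}.

\section{Characters and symmetric functions}\label{sec:sym}

This section fixes notation, which mostly follows~\cite{mac}, and puts the classical
method in the form we need.

Diagrams are drawn in the English convention. As in~\cite{val}, two skew diagrams are
in the same \emph{class} if their connected components can be matched by translations.
The skew Schur function $s_D$ depends only on the class $D$, being the product of the
functions of its components. We write $f^D$ for the number of standard tableaux of
shape $D$.

Let $\Lambda=\bigoplus_m\Lambda_m$ be the ring of symmetric functions over $\Q$. The
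product of characters corresponds to the inner product $*$, given on power sums by
$p_\alpha*p_\beta=\delta_{\alpha\beta}z_\alpha p_\alpha$. Let
$\kappa\colon\Lambda_m\otimes\Lambda_m\to\Lambda_m$ be the linear map
$f\otimes f'\mapsto f*f'$.

\begin{nota}
Let $K$ be the field of fractions of $\Lambda\otimes\Lambda$, and let
$R\subseteq K[[q]]$ be the ring of series $F=\sum_mF_mq^m$ with
$F_m\in\Lambda_m\otimes\Lambda_m$. For $\nb\vdash d$ and $F\in R$ put
\[
\LL(F)=\sum_{j=0}^d(-1)^j\langle\kappa(F_{d-j}),s_{\nb/(1^j)}\rangle ,
\]
where $s_{\nb/(1^j)}=0$ if $j>\ell(\nb)$. For $\la,\mu\vdash n$ put
\[
Z_{\la,\mu}=\sum_{\alpha\subseteq\la\cap\mu}
s_{\la/\alpha}\otimes s_{\mu/\alpha}\,q^{|\la/\alpha|}\in R .
\]
\end{nota}

The same sum describes the limits of Toeplitz minors~\cite{bd,gt}. The next lemma is a
restatement of the method of~\cite{rt,lit}; compare \cite[Theorem 9.3]{val}.

\begin{lemma}\label{lem:rt}
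If $\nb\vdash d$, $n\ge d+\nu_2$ and $\la,\mu\vdash n$, then
$\g(\la,\mu,(n-d,\nb))=\LL(Z_{\la,\mu})$.
\end{lemma}
\begin{proof}
Expansion of the Jacobi--Trudi determinant along its first row gives
$s_{(n-d,\nb)}=\sum_j(-1)^jh_{n-d+j}\,s_{\nb/(1^j)}$. The restriction of $\chi^\la$ to
${\sf S}_{n-m}\times{\sf S}_m$ is
$\sum_{\alpha\vdash n-m}\chi^\alpha\times\chi^{\la/\alpha}$. So Frobenius reciprocity
gives, for $f\in\Lambda_m$,
\[
\langle s_\la*s_\mu,h_{n-m}f\rangle
=\sum_{\alpha\vdash n-m}\langle s_{\la/\alpha}*s_{\mu/\alpha},f\rangle .
\]
Apply this with $m=d-j$ and $f=s_{\nb/(1^j)}$.
\end{proof}

\section{Boundary words}\label{sec:words}

Here we define the numbers that replace $\rr_\la(B)$ for a pair of partitions, and we
show that the $\rr_\la(B)$ satisfy no polynomial relation.

\begin{words}
A \emph{path} is a sequence of unit steps east, written $0$, and north, written $1$.
A \emph{letter} is an ordered pair $(P,Q)$ of nonempty paths with the same endpoints
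and no other common vertex, taken up to translation. Either $P=Q$ is one step, and the
letter is denoted $0$ or $1$, or the paths enclose a connected skew diagram $C$.
In the second case we call the letter a \emph{bubble}, and denote it by $C^+$ if $P$
is the southeast path and by $C^-$ otherwise. Any pair of paths with the same
endpoints, cut at the common vertices, is a \emph{word} $w$ in these letters, and every
word arises in this way. Its number of letters is $|w|$. A \emph{factor} of $w$ is a
block of consecutive letters.

Place $\la$ and $\mu$ in the northwest corner of a rectangle. Their boundaries are
paths from its southwest to its northeast corner, and so form a word $w(\la,\mu)$.
Its bubbles $C^+$ are the components of the skew diagram $\la\setminus\mu$, and its
bubbles $C^-$ are those of $\mu\setminus\la$. Enlarging the rectangle adds letters $1$
on the left and letters $0$ on the right. Call a nonempty word \emph{proper} if it
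neither begins with $1$ nor ends with $0$. For proper $u$, the number
$\rr_{\la,\mu}(u)$ of occurrences of $u$ as a factor of $w(\la,\mu)$ is independent of
the rectangle.
\end{words}

\begin{strips}
The proper words without bubbles are the binary words $0v1$. The paths $0v1$ and $1v0$
enclose a border strip $B$ of size $|v|+1$, and each class of border strips is obtained
once. We write $u_B=0v1$. Removing a strip of class $B$ from $\la$ amounts to replacing
a factor $0v1$ of its boundary by $1v0$. Hence $\rr_{\la,\la}(u_B)=\rr_\la(B)$.

Let $\B_e$ be the set of classes of border strips of size at most $e$. Let $\Omega_e$
be the set of $t\in\Z^{\B_e}$ such that, for every large $n$, some $\la\vdash n$ has
$\rr_\la(B)=t_B$ for all $B\in\B_e$.
\end{strips}

\begin{lemma}\label{lem:dense}
Let $e\ge1$ and $a\in\Z^{\B_e}$. A polynomial that vanishes at all $t$ with
$t\in\Omega_e$ and $t+a\in\Omega_e$ is zero.
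\end{lemma}
\begin{proof}
For a binary word $w$, let $\rr(w)\in\Z^{\B_e}$ list the numbers of occurrences of the
$u_B$ in $w$. Put $y=\rr(0^e1^e)$ and $y'=\rr(0^e1)$. Given nonnegative integers $n_B$,
$n_0$ and $N$, concatenate $n_B$ blocks $1^eu_B0^e$ for each $B$ and $n_0+1$ blocks
$1^e0^e$, and append $0^N1$. A proper factor of length at most $e+1$ lies inside the
middle word $u_B$ of a block, or inside the word $0^e1^e$ where two blocks meet, or
inside the final $0^e1$. So the resulting word has vector
\[
y'+n_0y+\sum_Bn_B(\rr(u_B)+y).
\]
Increasing $N$ by one adds one square to the partition bounded by this word. Hence
$\Omega_e\supseteq y'+M$, where $M$ is the monoid generated by $y$ and the
$\rr(u_B)+y$.

When strips are ordered by size, the vectors $\rr(u_B)$ form a unitriangular matrix.
Thus $M$ generates the group $\Z^{\B_e}$, and $a=a'-a''$ with $a',a''\in M$. The
polynomial vanishes on $y'+a''+M$. As $M$ contains all nonnegative integer combinations
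of a basis of $\Q^{\B_e}$, the polynomial is zero.
\end{proof}

\section{The series {\mathversion{bold}$Z_{\la,\mu}$}}\label{sec:series}

We now factor $Z_{\la,\mu}$. The factors are defined by M\"obius inversion over
intervals, a device familiar from cluster expansions. The essential point is that long
words give factors close to $1$. It is proved by exchanging tails of paths, in the
manner of Gessel and Viennot~\cite{gv}.

\begin{defi}
For a word $w$ with paths $(P,Q)$ put
\[
Z(w)=\sum_\Gamma s_{P/\Gamma}\otimes s_{Q/\Gamma}\,q^{|P/\Gamma|}.
\]
Here $\Gamma$ runs over the paths with the same endpoints that lie weakly northwest of
both $P$ and $Q$, and $P/\Gamma$ is the skew diagram between $\Gamma$ and $P$. Thus
$Z(\varnothing)=1$ and $Z(w(\la,\mu))=Z_{\la,\mu}$. The lowest power of $q$ in $Z(w)$
is $q^{m(w)}$, where $m(w)$ is the total size of the bubbles $C^+$ of $w$. For letters
$a,b$ and a possibly empty word $v$ define
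\[
W(a)=Z(a),\qquad W(avb)=\frac{Z(avb)\,Z(v)}{Z(av)\,Z(vb)} .
\]
We abbreviate $W(u_B)$ to $W_B$.
\end{defi}

\begin{prop}\label{prop:order}
{\rm(1)} If $|u|\ge2$, then $W(u)\in1+q^{|u|-1}K[[q]]$.

{\rm(2)} For a border strip $B$ we have $W_B\in R$ and
$W_B\equiv1+s_B\otimes s_B\,q^{|B|}\pmod{q^{|B|+1}}$.
\end{prop}
\begin{proof}
Let $u=avb$ have length $l$ and paths $(P,Q)$, with common vertices $J_0,\dots,J_l$.
Let $\Pi_{i,j}$ be the set of paths from $J_i$ to $J_j$ weakly northwest of $P$ and
$Q$. The \emph{weight} of $\Gamma\in\Pi_{i,j}$ is its term in $Z$ of the factor between
$J_i$ and $J_j$. Its \emph{excess} is the number of squares common to the two skew
diagrams in that term. We use two facts, for $i\le h\le j$.
\begin{itemize}
\item If $\Gamma$ passes through $J_h$, each of the two diagrams splits there into
parts with no common row or column. So the weight of $\Gamma$ is the product of the
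weights of its two pieces.
\item If $\Gamma$ misses $J_h$, the square with southeast corner $J_h$ contributes to
its excess.
\end{itemize}

The numerator of $W(u)$ is the sum of the weights of the pairs in
$\Pi_{0,l}\times\Pi_{1,l-1}$, and the denominator is the same sum over
$\Pi_{0,l-1}\times\Pi_{1,l}$. In both, the exponent of $q$ is the total excess plus
$M=m(u)+m(v)=m(av)+m(vb)$. If the two paths of a pair pass through a common $J_h$,
exchange their parts after the first such vertex. By the first fact this is a
weight-preserving bijection between the pairs of this kind in the two sets. In any
other pair, each of $J_1,\dots,J_{l-1}$ is missed by at least one path, so the total
excess is at least $l-1$. Hence numerator and denominator agree modulo $q^{M+l-1}$.
The denominator has order exactly $M$, which proves (1).

Now let $u=u_B=0v1$, so that $|B|=l-1$. The four series $Z$ lie in $R$ and have
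constant term $1$, so $W_B\in R$. Take an uncancelled pair of total excess $l-1$.
Each of $J_1,\dots,J_{l-1}$ is missed by exactly one of its paths. If a path passes
through $J_h$ and misses $J_{h+1}$, the step of $u$ between these vertices is $0$.
If a path misses $J_h$ and passes through $J_{h+1}$, that step is $1$. Therefore the
same path misses all of $J_1,\dots,J_{l-1}$. It must belong to $\Pi_{0,l}$, and since
its excess is $l-1$ it is $1v0$. The other path is $v$. This pair belongs to the
numerator and has weight $s_B\otimes s_B\,q^{|B|}$.
\end{proof}

\begin{theorem}\label{thm:product}
For all $\la,\mu\vdash n$,
\[
Z_{\la,\mu}=\prod_{u\ \mathrm{proper}}W(u)^{\rr_{\la,\mu}(u)} .
\]
\end{theorem}
\begin{proof}
We claim that $Z(w)$ is the product of $W(u)$ over all occurrences of nonempty factors
$u$ of $w$. This is clear for $|w|\le1$. An occurrence in $avb$ other than the whole
word lies in $av$ or in $vb$, and it lies in both exactly when it lies in $v$. By
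induction the product for $avb$ is $W(avb)Z(av)Z(vb)/Z(v)=Z(avb)$, as claimed.

Next, $Z(1w)=Z(w)=Z(w0)$, because the first or last step of $\Gamma$ is forced. Hence
$W(u)=1$ if $u$ is not proper.
\end{proof}

\section{The Kronecker coefficients {\mathversion{bold}$\g(\la,\mu,\nu)$}}
\label{sec:kron}

In this section we extend \eqref{eq:vallejo} to all pairs of partitions.
Theorem~\ref{thm:pairs} and Proposition~\ref{prop:classes} answer the two questions in
\cite[Open problems 9.4]{val}.

\begin{nota}
Let $D,E$ be diagram classes of the same size $m$. A pair $\la,\mu\vdash n$ has
\emph{type} $(D,E)$ if $\la\setminus\mu$ is in $D$ and $\mu\setminus\la$ is in $E$.
The type determines the bubbles of $w(\la,\mu)$ with their multiplicities. Let
$Y_{D,E}$ be the product of $W(a)$ over these bubbles $a$. Let $\mathcal U_d(D,E)$ be
the finite set of proper words $u$ with $2\le|u|\le d-m+1$ whose letters are $0$, $1$
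or among these bubbles. To each such $u$ we attach a variable $t_u$ of degree $|u|-1$.
\end{nota}

\begin{theorem}\label{thm:pairs}
Let $\nb\vdash d$ and let $D,E$ be diagram classes of size $m$. There is a polynomial
$k_\nb^{D,E}$ with rational coefficients in the variables $t_u$,
$u\in\mathcal U_d(D,E)$, such that
\[
\g(\la,\mu,(n-d,\nb))=k_\nb^{D,E}(\rr_{\la,\mu}(u))
\]
for all $n\ge d+\nu_2$ and all pairs $\la,\mu\vdash n$ of type $(D,E)$. It has degree
at most $d-m$ in the above grading, and it is zero if $m>d$.
\end{theorem}
\begin{proof}
For each $j\le d$ extend $\kappa$ from $\Lambda_j\otimes\Lambda_j$ to a $\Q$-linear map
$K\to\Lambda_j$. This extends $\LL$ to $K[[q]]$, and then coefficientwise to series
whose coefficients are polynomials in the $t_u$. Put
$W(u)^{t_u}=\sum_i\binom{t_u}{i}(W(u)-1)^i$ and
\begin{equation}\label{eq:k}
k_\nb^{D,E}=\LL\Bigl(Y_{D,E}\prod_{u\in\mathcal U_d(D,E)}W(u)^{t_u}\Bigr).
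\end{equation}
By Proposition~\ref{prop:order}(1), the coefficient of $q^j$ in the product over $u$ is
a polynomial of degree at most $j$. Since $q^m$ divides $Y_{D,E}$, the last sentence of
the theorem follows. For the same reasons, the factors in Theorem~\ref{thm:product}
with $|u|\ge2$ and $|u|>d-m+1$ do not affect $Z_{\la,\mu}$ modulo $q^{d+1}$. So at
$t_u=\rr_{\la,\mu}(u)$ the argument of $\LL$ in \eqref{eq:k} is congruent to
$Z_{\la,\mu}$ modulo $q^{d+1}$. Now apply Lemma~\ref{lem:rt}.
\end{proof}

The vanishing for $m>d$ is well known~\cite{dvir}. For $D=E=\varnothing$ all series lie
in $R$, so no extension of $\kappa$ is needed. Together with Lemma~\ref{lem:dense} for
$a=0$, this gives the following.

\begin{coro}\label{cor:square}
There is only one polynomial satisfying \eqref{eq:vallejo}, namely
\[
\kt=\LL\Bigl(\prod_{B\in\B_d}W_B^{\,t_B}\Bigr).
\]
\end{coro}

\begin{prop}\label{prop:classes}
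Let $D',E'$ be diagram classes of size $d$. On pairs of type $(D,E)$, the number of
$\alpha$ with $\la/\alpha$ in $D'$ and $\mu/\alpha$ in $E'$ is a polynomial with
rational coefficients in the $\rr_{\la,\mu}(u)$, $u\in\mathcal U_d(D,E)$.
\end{prop}
\begin{proof}
Replace $\Lambda$ by the polynomial ring with one generator for each connected diagram
class, and each skew Schur function by the product of the generators of its components.
The proofs of Proposition~\ref{prop:order}(1) and Theorem~\ref{thm:product} are
unchanged. The required number is now the coefficient of one monomial in $Z_{\la,\mu}$.
Use this coefficient in place of $\LL$ in the proof of Theorem~\ref{thm:pairs}.
\end{proof}

\begin{example}
Let $D=E=\square$, so that $\mu$ is obtained from $\la$ by moving one square. Then
$Y_{D,E}=p_1\otimes p_1\,q$. Each occurrence of $01$ contributes $2p_1^2$ to the image
under $\kappa$ of the coefficient of $q^2$. Each occurrence of $0\square^\pm$ or
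$\square^\pm1$ contributes $p_1^2$, and two adjacent bubbles contribute $s_{(1,1)}$.
Writing $\rr$ for $\rr_{\la,\mu}$, we get
\[
\g(\la,\mu,(n-2,2))=2\,\rr(01)+\rr(0\square^+)+\rr(0\square^-)
+\rr(\square^+1)+\rr(\square^-1)-1 .
\]
For $\g(\la,\mu,(n-2,1,1))$ one adds
$\rr(\square^+\square^-)+\rr(\square^-\square^+)$.
\end{example}

\begin{remark}
No function of finitely many $\rr_{\la,\mu}(u)$ gives $\g(\la,\mu,(n-d,\nb))$ for all
types at once. Indeed, choose $\la$ with $\g(\la,\la,(n-d,\nb))\ne0$, for instance a
large staircase, and append $C^+C^-$ to $w(\la,\la)$. If $C$ is large, the chosen
numbers do not change, but the coefficient becomes zero.
\end{remark}

\section{Interlacing pairs}\label{sec:inter}

Let $V_m\subseteq\Lambda_m\otimes\Lambda_m$ be the span of the $s_B\otimes s_B$, where
$B$ runs over the border strips of size $m$. The aim of this section is to construct
many elements of $V_m$ with known initial terms.

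\begin{initial}
Write $x_r=p_r\otimes1$ and $y_r=1\otimes p_r$, and let
$x_\alpha=\prod_ix_{\alpha_i}$ and $y_\beta=\prod_iy_{\beta_i}$. Grade
$\Lambda\otimes\Lambda$ by $\Z^2$, giving $x_r$ and $y_r$ the degree $(1,r^2)$, and
order $\Z^2$ lexicographically. For $F\ne0$, let $\ini F$ be its nonzero homogeneous
component of least degree. Then $\ini(FF')=\ini F\cdot\ini F'$.
\end{initial}

For $S=\{i_1<\dots<i_j\}\subseteq\{1,\dots,m-1\}$, let $c(S)$ be the composition
$(i_1,i_2-i_1,\dots,m-i_j)$. We say that partitions $\alpha,\beta$ of $m$
\emph{interlace} if, for some such $S$, they are rearrangements of
$c(\{i_1,i_3,\dots\})$ and $c(\{i_2,i_4,\dots\})$.

\begin{lemma}\label{lem:initial}
If $\alpha,\beta\vdash m$ interlace, there is $F\in V_m$ with
$\ini F=x_\alpha y_\beta+x_\beta y_\alpha$.
\end{lemma}
\begin{proof}
By the Jacobi--Trudi identity, the strip $B$ with row lengths $c(S)$ has
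$s_B=\sum_{T\subseteq S}(-1)^{|S|-|T|}h_{c(T)}$. Hence
$s_B\otimes s_B=\sum_{S'\subseteq S}F_{S'}$, where
\[
F_S=\sum_{T\cup T'=S}(-1)^{|T|+|T'|}h_{c(T)}\otimes h_{c(T')} .
\]
By induction on $|S|$, every $F_S$ lies in $V_m$.

Since $h_r$ is $p_r/r$ plus products of several power sums, the initial form of
$h_{c(T)}\otimes h_{c(T')}$ is a positive multiple of $x_{c(T)}y_{c(T')}$. The first
coordinate of its degree is $|T|+|T'|+2$, which is least when $T$ and $T'$ are
disjoint. In that case, with $c(S)=(c_1,\dots,c_{j+1})$, the second coordinate is
\[
2\sum_ac_a^2+2\sum c_ac_b .
\]
The last sum is over the $a<b$ for which $\{i_a,\dots,i_{b-1}\}$ is contained in $T$ or
in $T'$. The terms with $b=a+1$ always occur. They are the only ones exactly when the
elements of $S$ belong alternately to $T$ and $T'$. So, for the set $S$ in the
definition of interlacing, $\ini F_S$ is a nonzero multiple of
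$x_\alpha y_\beta+x_\beta y_\alpha$.
\end{proof}

\begin{defi}
Let $A$ be a positive integer. A triple $(A,\alpha,\beta)$ is \emph{balanced} if
$\alpha$ and $\beta$ are partitions of the same size, all their parts are at least
$2A$, and for each integer $j$ they have equally many parts in $[jA,(j+1)A)$. We then
write $\widehat\alpha$ and $\widehat\beta$ for the partitions obtained by adjoining one
part $A$ to each. Note that $(\widehat\alpha,\widehat\beta)$ determines the triple.
\end{defi}

\begin{lemma}\label{lem:balanced}
If $(A,\alpha,\beta)$ is balanced, then $\widehat\alpha$ and $\widehat\beta$ interlace.
\end{lemma}
\begin{proof}
Match the parts of $\alpha$ and $\beta$ in pairs $(a_i,b_i)$, $1\le i\le l$, with
$|a_i-b_i|<A$. The differences $a_i-b_i$ add up to zero. We can order the pairs so that
all partial sums of the differences lie in $(-A,A)$: take next a nonpositive difference
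if the current sum is nonnegative, and a positive one otherwise. Then
\[
0<(A+a_1+\dots+a_i)-(b_1+\dots+b_i)<2A\le b_{i+1}\qquad(0\le i<l).
\]
So the proper partial sums of $(A,a_1,\dots,a_l)$ and $(b_1,\dots,b_l,A)$ alternate
strictly.
\end{proof}

To count balanced triples we use a special case of the Tauberian theorem of Hardy and
Ramanujan.

\begin{theorem}[\cite{hr}]\label{thm:hr}
Let $a_j\ge0$ and $c>0$. If $\sum_ja_je^{-js}$ converges for $s>0$ and its logarithm is
asymptotic to $c/s$ as $s\to0^+$, then $\log\sum_{j\le d}a_j\sim2\sqrt{cd}$ as
$d\to\infty$.
\end{theorem}

\begin{nota}
Let $\alpha\vee\beta$ be the partition in which each part has the larger of its
multiplicities in $\alpha$ and $\beta$. Put
\[
\|\alpha,\beta\|_1=|\alpha|+|\beta|,\qquad\|\alpha,\beta\|_2=|\alpha\vee\beta|,
\qquad c_1=\frac{\pi^2}3,\qquad c_2=\frac{5\pi^2}{12}.
\]
Let $N_i(d)$ be the number of pairs of partitions with $\|\alpha,\beta\|_i\le d$. Let
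$N_i'(d)$ be the number of balanced triples with $\|\alpha,\beta\|_i+2A\le d$.
\end{nota}

\begin{lemma}\label{lem:count}
For $i=1,2$ we have $N_i(d)\le\exp(2\sqrt{c_id})$ and $\log N_i'(d)\sim2\sqrt{c_id}$.
\end{lemma}
\begin{proof}
We drop the index $i$. For $s>0$ we have
$\sum_{\alpha,\beta}e^{-s\|\alpha,\beta\|}=\prod_{r\ge1}\varphi(rs)$, where in the two
cases
\[
\varphi(x)=\sum_{a,b\ge0}e^{-(a+b)x}=\frac1{(1-e^{-x})^2},\qquad
\varphi(x)=\sum_{a,b\ge0}e^{-\max(a,b)x}=\frac{1+e^{-x}}{(1-e^{-x})^2}.
\]
The function $\log\varphi$ is positive and decreasing, with integral $c$ over
$(0,\infty)$. So the product is at most $e^{c/s}$, and $N(d)\le e^{sd+c/s}$. Minimizing
over $s$ gives the first claim.

Let $G(s)$ be the sum of $e^{-s(\|\alpha,\beta\|+2A)}$ over all balanced triples. Then
$G(s)\le e^{c/s}/(2s)$. By Theorem~\ref{thm:hr} it remains to show that
$\liminf_{s\to0}s\log G(s)\ge c$.

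Take $A=\lceil s^{-2/3}\rceil$. Let $\mathcal M$ be the set of partitions with parts in
$[2A,A^2)$ and multiplicities less than $A$. Call $\alpha,\beta\in\mathcal M$
equivalent if $(A,\alpha,\beta)$ is balanced. A class is specified by a size less than
$A^5$ and by fewer than $A$ numbers less than $A^2$. So the number $H$ of classes is at
most $A^{2A+5}=e^{o(1/s)}$.

The matrix $(e^{-s\|\alpha,\beta\|})_{\alpha,\beta\in\mathcal M}$ is positive
semidefinite. In the first case it has rank one. In the second it is an entrywise
product of matrices $(\min(\xi_\alpha,\xi_\beta))$ with $\xi_\alpha>0$, and these are
Gram matrices of indicator functions of intervals. Write the all-ones vector as the sum
of the indicator vectors of the classes. The Cauchy--Schwarz inequality gives
\[
\sum_{\alpha,\beta\in\mathcal M}e^{-s\|\alpha,\beta\|}
\le H\sum_{\alpha,\beta\ \mathrm{equivalent}}e^{-s\|\alpha,\beta\|}
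\le He^{2sA}G(s).
\]
Let $\varphi_J\ge1$ be the part of the sum $\varphi$ with $a,b<J$. The left side equals
$\prod_{2A\le r<A^2}\varphi_A(rs)$. Since $As\to0$ and $A^2s\to\infty$, for fixed $J$
and small $s$ it is at least $\prod_{1/J\le rs\le J}\varphi_J(rs)$. Therefore
$\liminf s\log G(s)\ge\int_{1/J}^J\log\varphi_J$, and this tends to $c$ as
$J\to\infty$.
\end{proof}

\section{The number of variables}\label{sec:number}

We now determine how far the list of variables in \eqref{eq:vallejo} can be shortened.
Throughout this section $d\ge1$.

\begin{defi}
A \emph{statistic} is a finite rational linear combination of the functions
$\la\mapsto\rr_\la(B)$. A list of statistics \emph{suffices for} $\nb\vdash d$ if any
two partitions of the same $n\ge d+\nu_2$ on which these statistics agree have the same
coefficient $\g(\la,\la,(n-d,\nb))$. Let $\vv(\nb)$ be the least length of such a list.
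Let $\vv_d$ be the least length of a list that suffices for every $\nb\vdash d$.
\end{defi}

The variables of \cite[Theorem 7.2]{val}, which count connected skew diagrams, are
statistics by \cite[Lemma 5.7]{val}. Equation \eqref{eq:vallejo} gives
$\vv(\nb)\le\vv_d\le2^d-1$.

We regard a list of statistics as a list of linear forms on $\Q^{\B_e}$, for some
$e\ge d$. For $a\in\Q^{\B_e}$ put
\[
\Phi(t)=\prod_{B\in\B_e}W_B^{\,t_B},\qquad\Theta_a=\sum_{B\in\B_e}a_B\log W_B\in R .
\]
Then $\kt(t)=\LL(\Phi(t))$, and the derivative of $\Phi$ in the direction $a$ is
$\Theta_a\Phi$.

\begin{lemma}\label{lem:essential}
For linear forms $L_1,\dots,L_v$ on $\Q^{\B_e}$ the following are equivalent.

{\rm(1)} They suffice for $\nb$.

{\rm(2)} $\LL(\Theta_a\Phi(t))=0$ identically in $t$, for all $a$ in their common
kernel.

{\rm(3)} $\kt$ is a polynomial in $L_1,\dots,L_v$ with rational coefficients.
\end{lemma}
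\begin{proof}
Assume (1), and let $a$ be an integer vector in the kernel. By Lemma~\ref{lem:dense},
$\kt(t+a)=\kt(t)$ identically. A periodic polynomial in one variable is constant, so
the derivative of $\kt$ in the direction $a$ vanishes. This gives (2). A linear change
of coordinates shows that (2) implies (3), and (3) clearly implies (1).
\end{proof}

\begin{prop}\label{prop:upper}
Let $\nb\vdash d$. There are at most $2N_1(d)$ linear forms on $\Q^{\B_d}$ such that,
for every $U\in R$, $\LL(U\Phi(t))$ is a polynomial in these forms. There is also a
list of at most $N_2(d)$ forms that has this property for all $\nb\vdash d$.
\end{prop}
\begin{proof}
Let $I=\{F\in R:\LL(FR)=0\}$. If $\Theta_a\in I$, the derivative of $\LL(U\Phi(t))$ in
the direction $a$ vanishes for every $U$. So it is enough to find linear forms in $a$
whose vanishing implies $\Theta_a\in I$.

Let $R'$ be the ideal of series in $R$ of order greater than $d/2$. Its codimension $b$
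is the number of pairs of partitions with $|\alpha|=|\beta|\le d/2$, so $b\le N_1(d)$.
For $F\in R'$ the functional $F'\mapsto\LL(FF')$ vanishes on $R'$, and thus lies in a
space of dimension $b$. Hence $I$ has codimension at most $2b$ in $R$. This proves the
first assertion.

For the second, take the coefficients in $\Theta_a$ of the monomials $x_\alpha y_\beta$
with $|\alpha\vee\beta|\le d$. The functional $\LL$ involves only the monomials
$x_\gamma y_\gamma$ with $|\gamma|\le d$, and all their divisors are among those just
listed.
\end{proof}

\begin{theorem}\label{thm:variables}
For every $\nb\vdash d$,
\[
\vv(\nb)\le2\exp\bigl(\pi\sqrt{4d/3}\bigr),\qquad
\vv_d\le\exp\bigl(\pi\sqrt{5d/3}\bigr),
\]
and $\g(\la,\la,(n-d,\nb))$ is a polynomial, independent of $\la$ and $n$, in any list
that suffices for $\nb$. Both exponents are optimal: as $d\to\infty$,
\[
\log\vv((d))\sim\pi\sqrt{4d/3},\qquad\log\vv_d\sim\pi\sqrt{5d/3}.
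\]
\end{theorem}
\begin{proof}
The first sentence follows from Proposition~\ref{prop:upper} and
Lemmas~\ref{lem:count} and~\ref{lem:essential}. For the second, let $L_1,\dots,L_v$
suffice for $\nb=(d)$ (case $i=1$) or for all $\nb\vdash d$ (case $i=2$). By
Lemma~\ref{lem:count} it is enough to prove $v\ge N_i'(d)/(2d)$. Suppose this fails.

Among the triples counted by $N_i'(d)$, at least $N_i'(d)/d$ have the same value
$m=|\widehat\alpha|$. They give more than $v$ unordered pairs
$\{\widehat\alpha,\widehat\beta\}$. For each pair, Lemmas~\ref{lem:initial}
and~\ref{lem:balanced} provide an element of $V_m$ with initial form
$x_{\widehat\alpha}y_{\widehat\beta}+x_{\widehat\beta}y_{\widehat\alpha}$. No two of
these forms share a monomial. So every nontrivial combination $F$ of the chosen
elements is nonzero, and $\ini F$ is a nontrivial combination of these forms. As there
are more than $v$ elements, one such $F$ can be written
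\[
F=\sum_{|B|=m}a_B\,s_B\otimes s_B ,
\]
where $a$ is supported on strips of size $m$ and $L_1(a)=\dots=L_v(a)=0$.

Let $B'$ be a strip of size $m'\le d-m$, and put $j=d-m-m'$. Differentiate the identity
in Lemma~\ref{lem:essential}(2) once with respect to $t_{B'}$ and $j$ times with
respect to $t_\square$, and set $t=0$. We get
$\LL(\Theta_a\log W_{B'}\,(\log W_\square)^j)=0$. By Proposition~\ref{prop:order}(2),
the argument is $F\cdot(s_{B'}\otimes s_{B'})(x_1y_1)^jq^d$ plus higher powers of $q$.
By linearity,
\begin{equation}\label{eq:orth}
\bigl\langle\kappa\bigl(FF'(x_1y_1)^j\bigr),s_\nb\bigr\rangle=0
\qquad\text{for all }F'\in V_{m'} .
\end{equation}

\emph{Case $i=1$.} Here $2m\le d$, so we may take $F'=F$. We use the standard Gaussian
model of the scalar product. Let $\zeta_1,\dots,\zeta_d$ be independent rotation
invariant complex Gaussian variables with $\mathbb E|\zeta_r|^2=r$. Under
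$x_r=\zeta_r$, $y_r=\overline{\zeta_r}$, the expectation of $x_\alpha y_\beta$ for
$\alpha,\beta\vdash d$ is
$\delta_{\alpha\beta}z_\alpha=\langle\kappa(x_\alpha y_\beta),s_{(d)}\rangle$. So
\eqref{eq:orth} says that
$\mathbb E\bigl[F(\zeta,\overline\zeta)^2|\zeta_1|^{2j}\bigr]=0$. But
$F(\zeta,\overline\zeta)=\sum_Ba_B|s_B(\zeta)|^2$ is real, and it is a nonzero
polynomial in the real and imaginary parts of the $\zeta_r$. This is a contradiction.

\emph{Case $i=2$.} Choose one of our triples $(A,\alpha,\beta)$ such that
$x_{\widehat\alpha}y_{\widehat\beta}$ occurs in $\ini F$. Let $\eta$ and $\vartheta$ be
obtained from $\alpha\vee\beta$ by deleting the parts of $\alpha$ and of $\beta$,
respectively. Then $(A,\eta,\vartheta)$ is balanced, and $m'=|\widehat\eta|$ satisfies
$m+m'=|\alpha\vee\beta|+2A\le d$. Take $F'\in V_{m'}$ with
$\ini F'=x_{\widehat\eta}y_{\widehat\vartheta}+x_{\widehat\vartheta}y_{\widehat\eta}$.
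Let $\gamma$ be $\alpha\vee\beta$ with two parts $A$ adjoined. The coefficient of
$x_\gamma y_\gamma$ in $\ini F\cdot\ini F'$ is the sum of the coefficients of
$x_{\widehat\alpha}y_{\widehat\beta}$ and $x_{\widehat\beta}y_{\widehat\alpha}$ in
$\ini F$. These are equal and nonzero. Hence $x_\gamma y_\gamma$ occurs in $FF'$, and
$\kappa(FF'(x_1y_1)^j)\ne0$. This contradicts \eqref{eq:orth}, which now holds for
every $\nb\vdash d$.
\end{proof}

\begin{coro}\label{cor:onemore}
Let $\nb\vdash d$. There are at most $2\exp(\pi\sqrt{4d/3})+1$ finite rational linear
combinations of the $\rr_{\la,\mu}(u)$, and one polynomial in them, that gives
$\g(\la,\mu,(n-d,\nb))$ for all $n\ge d+\nu_2$ and all $\la,\mu\vdash n$ with
$|\la\setminus\mu|\le d$. A single list of at most $\exp(\pi\sqrt{5d/3})+1$
combinations serves for all $\nb\vdash d$.
\end{coro}
\begin{proof}
Put $t_B=\rr_{\la,\mu}(u_B)$ for $B\in\B_d$, and $U=Z_{\la,\mu}\Phi(t)^{-1}\in R$.
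Let $u_1,\dots,u_M$ be the proper words of length at most $d+1$ that contain a bubble
but none of size greater than $d$. By Theorem~\ref{thm:product} and
Proposition~\ref{prop:order}, the numbers $\rr_{\la,\mu}(u_i)$ determine $U$ modulo
$q^{d+1}$. Each is at most $2d$, since $w(\la,\mu)$ has at most $2d$ bubbles and an
occurrence of $u_i$ is determined by the position of its first bubble. So they can be
read from $L_0=\sum_i(2d+1)^i\rr_{\la,\mu}(u_i)$, which takes finitely many values.
For each value, the coefficient $\LL(U\Phi(t))$ is a polynomial in the forms of
Proposition~\ref{prop:upper}. Lagrange interpolation in $L_0$ combines these
polynomials into one.
\end{proof}

\begin{problem}
Theorem~\ref{thm:variables} gives the growth of the largest $\vv(\nb)$ with
$\nb\vdash d$. How does the smallest one grow?
\end{problem}

\section{Staircase partitions}\label{sec:stair}

For staircases the logarithm of $Z_{\la,\la}$ can be written down term by term. We do
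this here and deduce our results on the polynomial $P_\nb$ of \eqref{eq:stair}.
In the notation of~\cite{val}, $P_\nb$ is the function $s_\nb$ on its main interval.

\begin{nota}
Let $\xi(z)=\sum_{r\text{ odd}}p_rz^r/r$, and define $\sigma_m,\tau_m\in\Lambda_m$ and
$\theta_m\in\Q$ by
\[
\tanh\xi(z)=\sum_m\sigma_mz^m,\qquad\tan\xi(z)=\sum_m\tau_mz^m,\qquad
\tan z=\sum_m\theta_mz^m .
\]
They vanish unless $m$ is positive and odd. A composition $\alpha$ is \emph{odd} if all
its parts are. We put $\sigma_\alpha=\prod_i\sigma_{\alpha_i}$, and similarly for
$\tau_\alpha$ and $\theta_\alpha$.
\end{nota}

Up to sign, $\sigma_m$ is the Schur function of the zigzag strip, by work of Carlitz
and Foulkes; see \cite{fou} and \cite[\S2]{sta}. The substitution
$p_r\mapsto\sqrt{-1}\,p_r$ sends $\sigma_m$ to $\sqrt{-1}\,\tau_m$. Also, the length of
an odd composition has the parity of its size. It follows that
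\begin{equation}\label{eq:sigmatau}
\sigma_\alpha*\sigma_\beta=\tau_\alpha*\tau_\beta
\end{equation}
for odd compositions of the same size and length.

For odd $m$ we have Euler's formula
$\theta_m=2(2/\pi)^{m+1}\sum_{r\text{ odd}}r^{-m-1}$. By the Cauchy--Schwarz
inequality $\theta_m/\theta_{m+2}$ is nonincreasing, and it equals $3$ for $m=1$. This
gives the first of the inequalities
\begin{equation}\label{eq:theta}
\theta_m\le3\theta_{m+2},\qquad
\theta_a\theta_b\ge\tfrac8{\pi^2}\,\theta_{a+b-1}>\tfrac45\,\theta_{a+b-1}
\qquad(m,a,b\text{ odd}),
\end{equation}
and the second is immediate from the formula.

\begin{lemma}\label{lem:positive}
For each $m$ there are numbers $\varepsilon_\gamma\ge0$, indexed by the partitions
$\gamma\ne(1^m)$ of $m$, such that for all odd compositions $\alpha,\beta$ of $m$,
\[
\tau_\alpha*\tau_\beta
=m!\,\theta_\alpha\theta_\beta\Bigl(p_1^m+\sum_\gamma b_\gamma p_\gamma\Bigr)
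\quad\text{with }0\le b_\gamma\le\varepsilon_\gamma .
\]
Their sum is less than $1$, and less than $3/8$ if $m\ge14$. Consequently
$\langle\tau_\alpha*\tau_\beta,s_\eta\rangle>0$ for every $\eta\vdash m$.
\end{lemma}
\begin{proof}
We have $\tau_a=\sum_c\theta_{\ell(c)}\prod_ip_{c_i}/c_i$, summed over the odd
compositions $c$ of $a$, and $\theta_{\ell(c)}\le3^{(a-\ell(c))/2}\theta_a$ by
\eqref{eq:theta}. Multiply over the parts $a$ of $\alpha$ and concatenate the
compositions; each odd composition of $m$ arises at most once. If $\gamma$ has $\ell$
parts, the sum of $1/\prod_ic_i$ over its distinct rearrangements $c$ is
$\ell!/z_\gamma$. So, for odd $\gamma$ with $m=\ell+2j$, the coefficient of $p_\gamma$
in $\tau_\alpha$ lies between $0$ and $\theta_\alpha3^j\ell!/z_\gamma$. The coefficient
of $p_1^m$ is $\theta_\alpha$. We may therefore take
$\varepsilon_\gamma=9^j\ell!^2/(m!\,z_\gamma)$ for odd $\gamma$, and
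$\varepsilon_\gamma=0$ otherwise.

There are $\binom{\ell+j-1}{j}$ odd compositions $c$ of $m$ with $\ell$ parts, and each
has $\prod_ic_i\ge2j+1$. Hence
\[
\sum_\gamma\varepsilon_\gamma\le\sum_{1\le j<m/2}\frac{9^j}{(2j+1)\,j!}\cdot
\frac{\ell}{(\ell+j)(\ell+j+1)\cdots(\ell+2j)},\qquad\ell=m-2j .
\]
Replacing $\ell$ by $\ell+1$ multiplies the last fraction by
$(\ell+1)(\ell+j)/(\ell(\ell+2j+1))\le1$. So this fraction is at most its value
$j!/(2j+1)!$ at $\ell=1$, and
\[
\sum_\gamma\varepsilon_\gamma\le\frac13\sum_{j\ge1}\frac{9^j}{(2j+1)!}
=\frac13\Bigl(\frac{\sinh3}3-1\Bigr)<0.8 .
\]
If $m\ge14$, the fraction is at most $m^{-1}(m/2)^{1-j}\le1/(2\cdot7^j)$. The sum is
then at most $\frac12\bigl(\frac37+\frac15(e^{9/7}-\frac{16}7)\bigr)<0.35$.

The last assertion follows from
$|\langle p_\gamma,s_\eta\rangle|\le f^\eta=\langle p_1^m,s_\eta\rangle$.
\end{proof}

\begin{defi}
Let $\mathcal O$ be the set of pairs $(\alpha,\beta)$ of nonempty odd compositions with
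the same size and length. Such a pair defines a closed walk on $\Z$ with steps
\[
-\tfrac{\alpha_1-1}2,\ \tfrac{\beta_1-1}2,\ -\tfrac{\alpha_2-1}2,\
\tfrac{\beta_2-1}2,\ \dots
\]
Its \emph{width} $\wid(\alpha,\beta)$ is the distance between its extreme points. Thus
$2\wid(\alpha,\beta)\le|\alpha|-\ell(\alpha)$.
\end{defi}

The next proof expands the logarithm of a determinant over closed walks, as
Kac~\cite{kac} did for Toeplitz determinants.

\begin{prop}\label{prop:log}
For every $k\ge1$,
\[
\log Z_{\rho_k,\rho_k}=\sum_{(\alpha,\beta)\in\mathcal O}
\frac{(-1)^{\ell(\alpha)-1}}{\ell(\alpha)}\,\max\{k-\wid(\alpha,\beta),0\}\;
\sigma_\alpha\otimes\sigma_\beta\,q^{|\alpha|}.
\]
\end{prop}
\begin{proof}
We omit $q$, which only records the degree. For a matrix $M$ over $\Lambda$, let $M'$
be its copy in the first tensor factor, and $M''$ the transpose of its copy in the
second. If $\eta$ has at most $k+1$ parts, then
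$s_{\rho_k/\eta}=\det(h_{2i-c_j})_{0\le i,j\le k}$, where $c_0<\dots<c_k$ are the
numbers $\eta_j+k+1-j$. Apply the Cauchy--Binet formula and separate the even and odd
values of $c$. This gives
\[
Z_{\rho_k,\rho_k}=\det(H_0'H_0''+H_1'H_1''),\qquad
H_0=(h_{2(i-j)})_{0\le i,j\le k},\quad H_1=(h_{2(i-j)-1})_{0\le i,j\le k}.
\]
Both are lower triangular Toeplitz matrices, and $\det H_0=1$. The quotient of the odd
part of $\sum_rh_rz^r$ by its even part is $\tanh\xi(z)$, so
$H_0^{-1}H_1=(\sigma_{2(i-j)-1})$. The first row and last column of this matrix are
zero. Deleting them, we obtain
\[
Z_{\rho_k,\rho_k}=\det(I+T'T''),\qquad T=(\sigma_{2(i-j)+1})_{1\le i,j\le k}.
\]
The logarithm is $\sum_{\ell\ge1}(-1)^{\ell-1}\operatorname{tr}((T'T'')^\ell)/\ell$.
A pair $(\alpha,\beta)\in\mathcal O$ of length $\ell$ contributes
$\sigma_\alpha\otimes\sigma_\beta$ to the trace once for each translate of its walk
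contained in $\{1,\dots,k\}$. There are $\max\{k-\wid(\alpha,\beta),0\}$ such
translates.
\end{proof}

Define
\[
\Psi(x)=\exp\sum_{(\alpha,\beta)\in\mathcal O}
\frac{(-1)^{\ell(\alpha)-1}}{\ell(\alpha)}\,(x-\wid(\alpha,\beta))\;
\sigma_\alpha\otimes\sigma_\beta\,q^{|\alpha|}.
\]
A pair of width greater than $k$ has size at least $2k+3$, so
\begin{equation}\label{eq:congr}
Z_{\rho_k,\rho_k}\equiv\Psi(k)\pmod{q^{2k+3}}.
\end{equation}
Taking $k$ large in Lemma~\ref{lem:rt}, we see that $P_\nb(x)=\LL(\Psi(x))$.

\begin{theorem}\label{thm:threshold}
Let $\nb\vdash d$ and $n_k\ge d+\nu_2$. Then \eqref{eq:stair} holds if
$k\ge\lfloor(d-1)/2\rfloor$, and fails if $k=\lfloor(d-1)/2\rfloor-1$.
\end{theorem}
\begin{proof}
The first condition means $d\le2k+2$, and then \eqref{eq:congr} applies. The second
means that $d$ is $2k+3$ or $2k+4$. Let $\delta=\LL(Z_{\rho_k,\rho_k}-\Psi(k))$; we must
show that $\delta\ne0$.

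The only pair of size $2k+3$ and width greater than $k$ is $\alpha=\beta=(2k+3)$, of
width $k+1$. So for $d=2k+3$ we have $\delta=\langle\tau_d*\tau_d,s_\nb\rangle>0$, by
\eqref{eq:sigmatau} and Lemma~\ref{lem:positive}.

Let $d=2k+4$. Then $n_k>d$ forces $k\ge5$ and $d\ge14$. A pair of size $d$ and width
greater than $k$ has length $2$, and then its width is the largest absolute value of
its four steps. So these are the pairs of length $2$ in which $\alpha$ or $\beta$ is
$(1,d-1)$ or $(d-1,1)$, and their width is $k+1$. Since
$\Psi(k)=1+k\,p_1\otimes p_1\,q+\cdots$, Proposition~\ref{prop:log} gives
$\delta=\langle f,s_\nb\rangle-\langle\tau_{d-1}*\tau_{d-1},s_{\nb/(1)}\rangle$, where
\[
f=(k-2)\,\tau_{(1,d-1)}*\tau_{(1,d-1)}
-2\sum_{i=1}^k\tau_{(1,d-1)}*\tau_{(2i+1,d-2i-1)} .
\]
Put $X=2\sum_{i=1}^k\theta_{2i+1}\theta_{d-2i-1}$ and $Y=(k-2)\theta_{d-1}$. By
\eqref{eq:theta}, $0<Y<\frac58X$. By Lemma~\ref{lem:positive}, the coefficient of
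$p_1^d$ in $f/(d!\,\theta_{d-1})$ is $Y-X<-\frac38X$, and that of any other $p_\gamma$
is at most $X\varepsilon_\gamma$ in absolute value. As $\sum\varepsilon_\gamma<\frac38$,
we get $\langle f,s_\nb\rangle<0$. The term subtracted from it is nonnegative, so
$\delta<0$.
\end{proof}

\begin{theorem}\label{thm:signs}
Let $\nb\vdash d$ and $0\le i\le d$. The coefficient of $x^i$ in $P_\nb(x)$ is nonzero
and has sign $(-1)^{d-i}$, except that the constant term of $P_{(2)}$ is zero.
\end{theorem}
\begin{proof}
In $\Psi$ replace $\sigma$ by $\tau$, $x$ by $-x$ and $q$ by $-q$. As
$\ell(\alpha)\equiv|\alpha|\pmod2$, the result is
\begin{equation}\label{eq:G}
\sum_mG_m(x)q^m=\exp\sum_{(\alpha,\beta)\in\mathcal O}
\frac{x+\wid(\alpha,\beta)}{\ell(\alpha)}\;\tau_\alpha\otimes\tau_\beta\,q^{|\alpha|}.
\end{equation}
The set $\mathcal O$ is closed under concatenation, so \eqref{eq:sigmatau} applies to
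every term of the expanded exponential. Therefore
\begin{equation}\label{eq:reflected}
(-1)^dP_\nb(-x)=\sum_{j=0}^d\langle\kappa(G_{d-j}(x)),s_{\nb/(1^j)}\rangle .
\end{equation}
Each $G_m(x)$ is a nonnegative combination of terms $x^i\tau_\alpha\otimes\tau_\beta$.
By Lemma~\ref{lem:positive}, every summand in \eqref{eq:reflected} has nonnegative
coefficients, and the coefficient of $x^i$ is positive as soon as such a term occurs in
$G_d(x)$.

The pairs $\alpha=\beta=(1^\ell)$ contribute the factor $(1-p_1\otimes p_1\,q)^{-x}$ to
\eqref{eq:G}. Its coefficient of $q^d$ is $\binom{x+d-1}{d}p_1^d\otimes p_1^d$, which
contains $x^i$ for $1\le i\le d$. If $d\ge3$, the pair $\alpha=\beta=(3,1^{d-3})$ has
width $1$ and supplies a constant term. For $d\le2$ the polynomials are
$P_\varnothing=1$, $P_{(1)}=x-1$, $P_{(2)}=x^2-2x$ and $P_{(1,1)}=x^2-2x+1$.
\end{proof}

The term $-470x$ given for $\nb=(2,1^3)$ in \cite[Table 1]{val} is a misprint for
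$+470x$, as the roots listed there show. Part (1) of our last result answers
\cite[Open problem 8.12]{val}; the case of hooks is \cite[Lemma 8.11]{val}.

\begin{coro}\label{cor:top}
Let $\nb\vdash d$ with $d\ge3$.

{\rm(1)} The coefficient of $x^{d-1}$ in $P_\nb$ is $-f^\nb\bigl[\binom d2+1\bigr]$.

{\rm(2)} The coefficient of $x^{d-2}$ is an integer if and only if $3$ divides $f^\nb$
or $d\equiv3,4,5\pmod9$. For example,
\[
P_{(6)}(x)=x^6-16x^5+\tfrac{326}3x^4-\cdots .
\]
\end{coro}
\begin{proof}
Apart from the pairs $\alpha=\beta=(1^\ell)$, all pairs in $\mathcal O$ have size at
least $3$, and only $\alpha=\beta=(3)$ has size $3$. Each pair brings at most one
factor $x$. So, up to powers of $x$ below $x^{d-2}$, the right side of
\eqref{eq:reflected} is
\[
\sum_{j=0}^2f^{\nb/(1^j)}\,x(x+1)\cdots(x+d-j-1)
+\frac{x^{d-2}}{(d-3)!}
\bigl\langle(p_1^{d-3}\tau_3)*(p_1^{d-3}\tau_3),s_\nb\bigr\rangle ,
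\]
where $f^{\nb/(1^j)}=0$ if $j>\ell(\nb)$. Since $f^{\nb/(1)}=f^\nb$, this gives (1).
The first sum has integer coefficients. As $\tau_3=(p_1^3+p_3)/3$, the coefficient in
the last term is
\[
\frac13\Bigl[2\binom d3f^\nb+\chi^\nb(3,1^{d-3})\Bigr].
\]
The value of $\chi^\nb$ at a $3$-cycle is congruent to $f^\nb$ modulo $3$, and
$\binom d3\equiv\lfloor d/3\rfloor\pmod3$. This gives the criterion in (2). For
$\nb=(6)$ the coefficient of $x^4$ is $85+10+\frac{41}3$.
\end{proof}

\end{document}
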